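# A PCP Theorem for Algorithms with Isomorphic Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider algorithms with isomorphic priors. Such an algorithm is given solved instances, and must then either solve a new instance or correctly report that it is isomorphic to none of them. Dorfman et al. introduced this model and left open whether the PCP theorem transfers to it. We give such a transfer, based on the group isomorphism problem. We construct a polynomial-time, isomorphism-preserving reduction from group isomorphism to 3SAT with a constant gap. It follows that, unless group isomorphism is in BPP, priors do not improve the approximation ratios $7/8$ for Max-3SAT, $1/2$ for Max-3LIN, and $1-1/e$ for Max-$k$-Coverage. Our assumption is stronger than the hardness of graph isomorphism. We also show that no reduction given by clause templates in bounded-variable counting logic yields a constant gap from graph isomorphism.

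## 1 Introduction

**Algorithms with isomorphic priors.** Dorfman et al. [11] proposed the following model for reusing expensive computations. An algorithm preprocesses *prior* instances together with their optimal values. Given a *query* instance, it either returns the optimal value or correctly reports that the query is isomorphic to no prior. Some NP-hard problems, such as constrained shortest paths, become solvable in near-linear time. Others, including 3SAT and Clique, have no polynomial-time algorithm unless graph isomorphism (GI) is in P [11]. Some assumption of this kind is necessary, because an efficient isomorphism test makes every graph problem easy in the model.

**Approximation and the PCP theorem.** Lower bounds in this model use reductions that map isomorphic inputs to isomorphic outputs. The proofs of the PCP theorem [1,2,9] do not have this property. They identify variables with points of a vector space, or connect them by an expander, and the result depends on how the input is numbered. Whether the PCP theorem can be transferred, so as to rule out an approximation scheme for Max-3SAT with priors, is left open in [11]. That work also shows that a transfer would give lower bounds for Max-$k$-Coverage and $k$-Median.

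**Group isomorphism and its role.** The *group isomorphism* problem (GpI) asks whether two multiplication tables of order $n$ define isomorphic groups. It can be solved in time $n^{\log n+O(1)}$, and it reduces to GI [18,19]. No polynomial-time algorithm is known, even for $p$-groups of class two and exponent $p$, where there has been substantial progress [23]. The problem is a recognized obstacle to placing GI in P [4].

**Our contributions.** We transfer the PCP theorem to the model, with GpI as the source of hardness. The results are as follows.

1. We map groups $G,H$ of equal order to a 3CNF formula $\Phi(G,H)$. For fixed $G$, its isomorphism type depends only on that of $H$. It is satisfiable if $G\cong H$, and otherwise every assignment violates a constant fraction of its clauses. Hence Max-3SAT has no approximation scheme with priors unless $\mathrm{GpI}\in\mathrm P$.

2. Unless $\mathrm{GpI}\in\mathrm{BPP}$, no polynomial-time algorithm with priors beats any of the following ratios by a constant: $7/8$ for Max-3SAT, $1/2$ for Max-3LIN, $1-1/e$ for Max-$k$-Coverage, and $1+2/e$ for $k$-Median. Nor does one approximate Clique within any constant. The first three bounds are tight, and all hold with a single prior.

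3. We do not obtain these results from the weaker assumption $\mathrm{GI}\notin\mathrm P$. We prove unconditionally that a natural class of reductions, which contains the usual encoding of GI in 3SAT, cannot produce a constant gap.

In our reduction $G$ is the same in the prior and in the query, so its numbering can be used freely. Only $H$ must be treated symmetrically. A proof labels the elements of $H$ by elements of $G$, and a classical test checks that the labeling is close to a homomorphism. The main difficulty is to exclude a very small kernel with constantly many queries and without numbering $H$. We do this by asking the proof to predict canonical functions of an element from its image.

**Related works.** The closest work is [11]. Its inapproximability results for TSP and $k$-Center do not need a PCP theorem. O'Donnell, Wright, Wu and Zhou [21] prove conditional hardness for robust graph isomorphism. Their positive instances are only nearly isomorphic, whereas we need exact isomorphism. Atserias and Dawar [3] prove unconditional inapproximability results for fixed-point logic with counting. These concern Weisfeiler–Leman methods rather than arbitrary algorithms.

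We use homomorphism testing [5,7], composition with PCPs of proximity [6,10], and parallel repetition [22]. The reductions of Section 5 are the classical ones of [12,13,14,15,17]. We spell them out to verify that they preserve isomorphism and need no regularization step. Section 6 uses the graphs of Cai, Fürer and Immerman [8].

**Organization of the paper.** Section 2 defines the model and our notion of reduction. Section 3 gives a test for group isomorphism over a large alphabet, and Section 4 turns it into a 3CNF formula. Section 5 derives the approximation thresholds. Section 6 proves the limitation for graphs.

## 2 Isomorphic Priors and Gap Reductions

**Notations.** We write $[q]=\{1,\dots,q\}$. Groups are given by multiplication tables on $[n]$, with $n\ge2$. Formulas and systems of equations may contain repetitions. The *value* $\mathrm{val}$ of a constraint system is the largest fraction of its constraints that can be satisfied simultaneously.

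### 2.1 The Model

**Problems.** Max-3SAT has clauses with at most three literals. Max-3LIN has equations modulo 2 with at most three variables. Max-$k$-Coverage asks for $k$ sets from a given family whose union is as large as possible. In $k$-Median we are given a metric on facilities and clients. We open $k$ facilities so as to minimize the total distance from the clients to their nearest open facilities.

Two instances are *isomorphic* if they differ only in the names of their objects: variables, constraints, vertices, sets, elements or points.

**Approximation with priors.** Consider a maximization problem and $\alpha\le1$. An *$\alpha$-approximation algorithm with a prior* receives a prior $I_0$, the number $\mathrm{OPT}(I_0)$, and a query $I$. It does one of the following:

- it outputs a number $z$ with $\alpha\,\mathrm{OPT}(I)\le z\le \mathrm{OPT}(I)$; or
- it reports, correctly, that $I\not\cong I_0$.

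For minimization we have $\alpha\ge1$ and require $\mathrm{OPT}(I)\le z\le\alpha\,\mathrm{OPT}(I)$. The algorithm is *efficient* if preprocessing and query both take polynomial time. A randomized algorithm must be correct with probability at least $2/3$ for each prior and query. Lower bounds for this definition also apply to algorithms that allow many priors or that output solutions.

### 2.2 Invariant Gap Reductions

An *invariant $(c,s)$-gap reduction* to a maximization problem is a polynomial-time map. It sends two groups $G,H$ of equal order to an instance $I(G,H)$ and a polynomially bounded positive integer $m(G,H)$. The optimum of the instance is an integer between $0$ and $m(G,H)$, and the following conditions hold.

1. *Invariance:* If $H\cong H'$, then $I(G,H)\cong I(G,H')$ and $m(G,H)=m(G,H')$.
2. *Completeness:* If $G\cong H$, then $\mathrm{OPT}(I(G,H))\ge c\cdot m(G,H)$.
3. *Soundness:* If $G\not\cong H$, then $\mathrm{OPT}(I(G,H))\le s\cdot m(G,H)$.

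**Lemma 1.** *Suppose that a problem has an invariant $(c,s)$-gap reduction and an efficient $\alpha$-approximation algorithm with a prior, where $\alpha>s/c$. Then $\mathrm{GpI}\in\mathrm{BPP}$. If $c=1$ and the algorithm is deterministic, then $\mathrm{GpI}\in\mathrm P$.*

*Proof.* Use the prior $I(G,G)$ and the query $I(G,H)$. Say that a run *accepts* if it outputs a number larger than $s\cdot m(G,H)$.

Consider a correct run that is given the true optimum of the prior. If $G\cong H$, then the query is isomorphic to the prior. The run must output a number that is at least $\alpha c\cdot m(G,H)$, so it accepts. If $G\not\cong H$, then by soundness it does not accept. For $c=1$ the optimum of the prior is the known number $m(G,G)$, which proves the second claim.

For $c<1$ we do not know the optimum of the prior, and we try every $o\in\{0,\dots,m(G,G)\}$. For $K\in\{G,H\}$, let $p_o(K)$ be the acceptance probability in the following experiment. Renumber $K$ uniformly at random to obtain $K'$. Run the algorithm afresh with prior $I(G,G)$, claimed optimum $o$, and query $I(G,K')$, and stop it at its polynomial time bound.

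If $G\cong H$, the two experiments have the same distribution, so $p_o(G)=p_o(H)$ for all $o$. Otherwise the true value of $o$ gives $p_o(G)\ge2/3$ and $p_o(H)\le1/3$. By sampling, estimate all these probabilities to within $1/20$ with high probability. Answer "not isomorphic" if and only if the two estimates differ by more than $1/6$ for some $o$. ∎

## 3 An Invariant Test for Group Isomorphism

In this section we fix groups $G$ and $H$ of order $n$. We first recall the homomorphism test, then give a test for injectivity, and finally combine the two.

### 3.1 Testing Homomorphisms

The next lemma is the self-correction argument of [5,7]. We include its short proof.

**Lemma 2.** *Let $\lambda:H\to G$, and suppose that $\eta=\Pr_{x,y}[\lambda(x)\lambda(y)\ne\lambda(xy)]<1/6$. Then there is a homomorphism $\varphi:H\to G$ such that, for every $x\in H$,*
$$\Pr_y\big[\lambda(xy)\lambda(y)^{-1}=\varphi(x)\big]\ge1-2\eta .$$

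*Proof.* Fix $x$, and let $y,z$ be independent and uniform. Each of the pairs $(xy,y^{-1}z)$ and $(y,y^{-1}z)$ is uniform in $H^2$. Hence, with probability at least $1-2\eta$, we have both
$$\lambda(xy)\lambda(y^{-1}z)=\lambda(xz)\quad\text{and}\quad\lambda(y)\lambda(y^{-1}z)=\lambda(z).$$
These equations imply $\lambda(xy)\lambda(y)^{-1}=\lambda(xz)\lambda(z)^{-1}$. The largest probability in a distribution is at least its collision probability. So $\lambda(xy)\lambda(y)^{-1}$ takes some value $\varphi(x)$ with probability at least $1-2\eta$.

Let $a,b\in H$. Since $6\eta<1$, some $y$ satisfies all of
$$\varphi(a)=\lambda(aby)\lambda(by)^{-1},\qquad\varphi(b)=\lambda(by)\lambda(y)^{-1},\qquad\varphi(ab)=\lambda(aby)\lambda(y)^{-1}.$$
Thus $\varphi(a)\varphi(b)=\varphi(ab)$. ∎

*Example 1.* Let $H=\mathbb Z_2^{s}$ and $G=\mathbb Z_4\times\mathbb Z_2^{s-2}$. These groups are not isomorphic, but there is a homomorphism $H\to G$ whose kernel has order two. It always passes the homomorphism test. Two random distinct elements have the same image with probability only $1/(n-1)$. Searching for collisions therefore gives no constant gap.

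### 3.2 Testing Injectivity

**Minimal normal subgroups.** Every nontrivial normal subgroup of $H$ contains a minimal one. The minimal normal subgroups are the inclusion-minimal normal closures of nonidentity elements, so they can be listed in polynomial time. Two distinct ones intersect trivially and hence commute elementwise.

Let $A$ be the product of the abelian minimal normal subgroups. It is abelian, and its exponent divides $n$. Hence $\widehat A=\mathrm{Hom}(A,\mathbb Z_n)$ has $|A|$ elements and separates the elements of $A$. It can be listed in polynomial time from a cyclic decomposition of $A$. The set $\widehat A$ does not depend on that decomposition.

Let $\mathcal T$ be the set of nonabelian minimal normal subgroups. Their product is direct. Indeed, the intersection of $T\in\mathcal T$ with the product of the others is normal in $H$ and central in $T$. It cannot equal $T$, so it is trivial. In particular $2^{|\mathcal T|}\le\prod_{T\in\mathcal T}|T|\le n$.

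**Probes and challenges.** A *probe* is a character $\chi\in\widehat A$ or a subset $J\subseteq\mathcal T$. A *challenge* is a triple $(p,x,c)$ consisting of a probe $p$, an element $x\in H$, and a target $c\in\mathbb Z_n$. We use two distributions on challenges.

- *Abelian challenges.* Choose $\chi\in\widehat A$ and $x\in A$ uniformly and independently. The challenge is $(\chi,x,\chi(x))$.
- *Nonabelian challenges.* Choose $I,J\subseteq\mathcal T$, and $t_T\in T\setminus\{1\}$ for every $T\in\mathcal T$, all uniformly and independently. The challenge is
$$\Big(J,\ \prod_{T\in I}t_T,\ |I\cap J|\bmod 2\Big).$$

The factors of the last product commute, so it needs no ordering of $\mathcal T$. Both sample spaces are nonempty and have at most $n^3$ points.

A *predictor* assigns a table $P_p:G\to\mathbb Z_n$ to every probe $p$. It *answers* the challenge $(p,x,c)$ under a map $\varphi:H\to G$ if $P_p(\varphi(x))=c$.

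**Lemma 3.** *For every homomorphism $\varphi:H\to G$ the following assertions hold.*

1. *If $\varphi$ is injective, then some predictor answers all challenges of both distributions.*
2. *If $\varphi$ is not injective, then for one of the two distributions every predictor fails with probability at least $1/4$.*

*Proof.* *Assertion 1.* The target is determined by $p$ and $x$. This is clear for abelian challenges. For nonabelian challenges, $x$ determines $I$, because the product is direct and every $t_T\ne1$. Since $\varphi(x)$ determines $x$, the required tables exist.

*Assertion 2.* Let $N$ be a minimal normal subgroup of $H$ contained in $\ker\varphi$. We consider two cases.

(i) Suppose that $N$ is abelian, and fix $1\ne a\in N\subseteq A$. The characters with $\chi(a)=0$ form a proper subgroup of $\widehat A$. So $\chi(a)\ne0$ with probability at least $1/2$. Fix such a $\chi$, and let $S$ be the set of $x\in A$ whose challenge is answered. The elements $x$ and $xa$ have the same image and different targets. Thus $S\cap Sa=\emptyset$, and $|S|\le|A|/2$.

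(ii) Suppose that $N\in\mathcal T$. With probability $1/2$ we have $N\in J$. Fix such a $J$ and all the elements $t_T$, and pair each set $I$ with $I\,\triangle\,\{N\}$. The two resulting elements have the same image and different targets. At most one challenge of each pair is answered.

In both cases the failure probability is at least $1/4$. ∎

### 3.3 The Combined Test

We define a constraint system $\Gamma(G,H)$. Each constraint applies a predicate to an ordered triple of variables, which need not be distinct.

- *The variables.* Every $x\in H$ is a variable with a label $\lambda(x)\in G$. Every probe $p$ is a variable whose label is a table $P_p:G\to\mathbb Z_n$.

- *The predicates.* There are $n+1$ predicates, which depend only on $G$. The predicate $R_{\rm hom}(g,g',g'')$ states that $gg'=g''$. For $c\in\mathbb Z_n$, the predicate $R_c(P,g,g')$ states that $P(g\,g'^{-1})=c$.

- *The constraints.* There are three families.
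  1. For all $x,y\in H$, apply $R_{\rm hom}$ to the variables $(x,y,xy)$.
  2. For every sample point of the abelian distribution, with challenge $(p,x,c)$, and every $y\in H$, apply $R_c$ to the variables $(p,xy,y)$.
  3. Do the same for the nonabelian distribution.

- *The multiplicities.* Let $m_1,m_2,m_3$ be the sizes of the families. Take $m_1m_2m_3/m_i$ numbered copies of each constraint in family $i$. Each family then makes up one third of the system.

**Lemma 4.** *The system $\Gamma(G,H)$ can be constructed in polynomial time, and the following assertions hold.*

1. *Every isomorphism $H\to H'$ induces bijections from the variables and constraints of $\Gamma(G,H)$ to those of $\Gamma(G,H')$ that preserve predicates and ordered triples.*
2. *If $G\cong H$, then $\Gamma(G,H)$ is satisfiable.*
3. *If $G\not\cong H$, then $\mathrm{val}(\Gamma(G,H))\le1-1/36$.*

*Proof.* The time bound follows from Section 3.2.

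*Assertion 1.* An isomorphism $\iota$ maps minimal normal subgroups to minimal normal subgroups, and preserves whether they are abelian. Let it act by
$$x\mapsto\iota(x),\qquad\chi\mapsto\chi\circ\iota^{-1},\qquad J\mapsto\{\iota(T):T\in J\}.$$
Let it act in the same way on $I$ and on the elements $t_T$, and let it fix the copy numbers. This gives bijections between the sample spaces that preserve all targets.

*Assertion 2.* Let $\lambda$ be an isomorphism $H\to G$, and take the predictor of Lemma 3(1). Since $\lambda(xy)\lambda(y)^{-1}=\lambda(x)$, all constraints hold.

*Assertion 3.* Fix a labeling. It suffices to show that it violates at least $1/12$ of some family. Let $\eta$ be the violated fraction of the first family, and assume $\eta<1/12$. Let $\varphi$ be the homomorphism of Lemma 2. The groups have equal order and are not isomorphic, so $\varphi$ is not injective.

By Lemma 3(2), in one of the two distributions we have $P_p(\varphi(x))\ne c$ with probability at least $1/4$. For every fixed challenge, $\lambda(xy)\lambda(y)^{-1}$ differs from $\varphi(x)$ for at most a $2\eta$ fraction of the elements $y$. Hence the violated fraction of the corresponding family is at least $1/4-2\eta>1/12$. ∎

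## 4 An Isomorphism-Preserving PCP

In this section we replace the large labels by Boolean variables. The standard tools for this step depend on a numbering of their input. We apply them only to labels and predicates, which do not depend on $H$.

**PCPs of proximity.** We use the following result of Ben-Sasson et al. [6]; see also [9,10].

**Proposition 1.** *For every $\delta>0$ there are $\rho>0$ and a deterministic polynomial-time algorithm with the following property. It maps a Boolean circuit $C$ with input variables $X$ to a 3CNF formula over $X$ and auxiliary variables, such that:*

1. *every assignment to $X$ accepted by $C$ extends to a satisfying assignment; and*
2. *if an assignment to $X$ has relative Hamming distance at least $\delta$ from all accepted assignments, then each of its extensions violates at least a $\rho$ fraction of the clauses.*

*Remark 1.* We may assume that every clause has three distinct variables, at most one of which is in $X$. To achieve this, pad short clauses by repeating a literal. Then replace each clause $l_1\vee l_2\vee l_3$ by
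$$(l_1\vee u\vee w),\quad(l_1\vee u\vee\neg w),\quad(\neg u\vee l_2\vee v),\quad(\neg v\vee l_3\vee w),\quad(\neg v\vee l_3\vee\neg w),$$
where $u,v,w$ are fresh. The five clauses can all be satisfied exactly when the original clause is true. The constant $\rho$ decreases by a factor of five.

**Encoding the labels.** Let $\ell=n\lceil\log_2n\rceil$. Using the numbering of $G$, fix polynomial-time surjections from $\{0,1\}^\ell$ onto $G$ and onto the set of tables $G\to\mathbb Z_n$. Fix a binary linear code $\{0,1\}^\ell\to\{0,1\}^L$ of polynomial length and relative distance at least $1/4$. For example, concatenate a Reed–Solomon code of rate at most $1/2$ with the Hadamard code.

**Encoding the predicates.** For each predicate $R$, let $C_R$ be a polynomial-size circuit on three blocks of $L$ bits. It accepts if and only if the blocks are codewords whose labels satisfy $R$. Apply Proposition 1 with $\delta=1/24$, followed by Remark 1, to obtain a formula $\tau_R$. Let $\rho$ denote the resulting constant.

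Let $M$ be the largest number of clauses among these $n+1$ formulas. By repeating each whole formula, we ensure that every $\tau_R$ has between $M/2$ and $M$ clauses. All these objects depend only on $G$.

**The formula.** The formula $\Phi(G,H)$ has a block of Boolean variables $(w,1),\dots,(w,L)$ for every variable $w$ of $\Gamma(G,H)$. Consider a constraint $\kappa$ of $\Gamma(G,H)$ that applies $R$ to $(w_1,w_2,w_3)$. For it we add a copy of $\tau_R$ whose inputs are the blocks of $w_1,w_2,w_3$, in this order. Each auxiliary variable $y$ of the copy is renamed $(\kappa,y)$. By Remark 1, every clause has three distinct variables.

**Theorem 1.** *There is a constant $\gamma>0$ such that, for all groups $G,H$ of equal order, the formula $\Phi(G,H)$ can be computed in polynomial time and satisfies the following.*

1. *If $H\cong H'$, then $\Phi(G,H)\cong\Phi(G,H')$, by an isomorphism that preserves the order of the literals in each clause.*
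2. *If $G\cong H$, then $\Phi(G,H)$ is satisfiable.*
3. *If $G\not\cong H$, then $\mathrm{val}(\Phi(G,H))\le1-\gamma$.*

*Proof.* Every step of the construction takes polynomial time.

*Invariance.* Let $\iota$ denote the bijections of Lemma 4(1). Map $(w,j)$ to $(\iota w,j)$ and $(\kappa,y)$ to $(\iota\kappa,y)$. The constraints $\kappa$ and $\iota\kappa$ have the same predicate and corresponding ordered triples. So this map sends the copy of $\tau_R$ for $\kappa$ to the copy for $\iota\kappa$, literal by literal.

*Completeness.* Encode a satisfying labeling of $\Gamma(G,H)$. The auxiliary variables of different constraints are disjoint, so Proposition 1(1) can be applied to each constraint separately.

*Soundness.* Fix an assignment, and decode every block to a nearest codeword. By Lemma 4(3), the resulting labeling violates at least $1/36$ of the constraints.

Let $\kappa$ be a violated constraint with predicate $R$. Every input accepted by $C_R$ has, in at least one block, a codeword other than the decoded one. That codeword is at relative distance at least $1/8$ from the assigned block, because the code has distance at least $1/4$. Hence the assigned input is at relative distance at least $1/24$ from every accepted input.

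By Proposition 1(2), at least $\rho M/2$ clauses of the copy for $\kappa$ are violated. Every copy has at most $M$ clauses, so the assertion holds with $\gamma=\rho/72$. ∎

Theorem 1 gives an invariant $(1,1-\gamma)$-gap reduction, where $m(G,H)$ is the number of clauses. Lemma 1 now yields the following.

**Theorem 2.** *Unless $\mathrm{GpI}\in\mathrm P$, Max-3SAT has no efficient deterministic $\alpha$-approximation algorithm with a prior for any $\alpha>1-\gamma$.*

## 5 Approximation Thresholds with Priors

In this section we amplify the gap and derive the remaining lower bounds.

### 5.1 Label Cover

A *label cover* instance consists of a bipartite graph $(U,V,E)$ without isolated vertices, alphabets $\Sigma_U$ and $\Sigma_V$, and a map $\pi_e:\Sigma_U\to\Sigma_V$ for every edge $e$. A labeling $\sigma$ satisfies $e=(u,v)$ if $\pi_e(\sigma(u))=\sigma(v)$. Isomorphisms preserve the two sides and the maps $\pi_e$, and they fix both alphabets pointwise.

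**Lemma 5.** *For every $\delta>0$ there is an invariant $(1,\delta)$-gap reduction to label cover, with $m=|E|$. The alphabets depend only on $\delta$, and all vertices of $U$ have the same degree.*

*Proof.* Let $U$ be the set of clauses of $\Phi(G,H)$, with repeated clauses kept distinct. Let $V$ be the set of variables that occur in them. Join each clause to its three variables. A label in $\Sigma_U=\{0,1\}^3\setminus\{000\}$ lists truth values for the three literals, and $\pi_e$ returns the implied value of the variable of $e$.

A satisfying assignment gives value 1. If $G\not\cong H$, every labeling of $V$ falsifies at least a $\gamma$ fraction of the clauses. Each falsified clause has a violated edge, so the value is at most $1-\gamma/3$. The instance is invariant, because the isomorphisms of Theorem 1 preserve signs and the order of literals.

Now take the $t$-fold product. Its vertex sets are $U^t$ and $V^t$, its edge set is $E^t$, and its maps act coordinatewise. Raz's theorem [22] states that, for fixed alphabets and a fixed bound below 1 on the value, the product has value at most $\beta^t$ for a constant $\beta<1$. Choose a constant $t$ with $\beta^t\le\delta$. Satisfying labelings and isomorphisms extend coordinatewise, and every vertex of $U^t$ has degree $3^t$. ∎

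### 5.2 Linear Equations and Satisfiability

We apply Håstad's long-code test [15].

**Lemma 6.** *Let $\eta=1/q$ for an integer $q\ge4$. There is an invariant $(1-\eta,\frac{1+\eta}2)$-gap reduction to Max-3LIN, and an invariant $(1-\frac\eta4,\frac{7+\eta}8)$-gap reduction to Max-3SAT.*

*Proof.* Apply Lemma 5 with $\delta=4\eta^3$. For each vertex $w$ with alphabet $\Sigma$, introduce a table $F_w:\{\pm1\}^\Sigma\to\{\pm1\}$ with $F_w(-f)=-F_w(f)$. It is represented by one variable for each $f$ that equals $1$ on the first letter of $\Sigma$.

Choose an edge $e=(u,v)$ and functions $f\in\{\pm1\}^{\Sigma_V}$ and $g\in\{\pm1\}^{\Sigma_U}$ uniformly. Choose $\mu\in\{\pm1\}^{\Sigma_U}$ with independent entries, each equal to $-1$ with probability $\eta$. Write the equation
$$F_v(f)\,F_u(g)\,F_u\big(g\cdot(f\circ\pi_e)\cdot\mu\big)=1 .$$
This is a linear equation modulo 2 in multiplicative notation. For each edge, the distribution is realized by the same constant number of equally weighted equations. These equations are determined by $\pi_e$ and the names $u,v$, so the construction is invariant.

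*Completeness.* Given a satisfying labeling $\sigma$, the tables $F_w(f)=f(\sigma(w))$ satisfy a $1-\eta$ fraction of the equations.

*Soundness.* Suppose that a fraction $(1+b)/2$ is satisfied, with $b>0$. For $S\subseteq\Sigma_U$, let $S^e$ be the set of letters with an odd number of $\pi_e$-preimages in $S$. Fourier expansion gives
$$b=\mathbb E_e\sum_S\widehat F_u(S)^2\,\widehat F_v(S^e)\,(1-2\eta)^{|S|}.$$
The tables are odd functions, so only nonempty sets have nonzero coefficients. We use Parseval's identity, the Cauchy–Schwarz inequality, and the bound $(1-2\eta)^{2s}\le1/(4\eta s)$ to obtain
$$4\eta b^2\le\mathbb E_e\sum_{S\neq\emptyset}\frac{\widehat F_u(S)^2\,\widehat F_v(S^e)^2}{|S|}.$$
Let each vertex $w$ independently choose a set $S$ with probability $\widehat F_w(S)^2$, and then a uniform label from $S$. Every letter of $S^e$ has a preimage in $S$. So the expected fraction of satisfied edges is at least the right-hand side. If $G\not\cong H$, this gives $4\eta b^2\le\delta$, and hence $b\le\eta$.

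For Max-3SAT, replace each equation by the four clauses that exclude its four violating patterns. All four hold if the equation holds, and exactly three hold otherwise. This step is invariant and changes a value $x$ into $(3+x)/4$. ∎

### 5.3 Coverage

We apply Feige's reduction [12], written for label cover. We use multiplicities in place of a regularization of $V$.

**Lemma 7.** *For every $\varepsilon>0$ there is an invariant $(1,1-1/e+\varepsilon)$-gap reduction to Max-$k$-Coverage, where $m$ is the number of elements.*

*Proof.* Choose an integer $q\ge2$ with $(1-1/q)^q\ge1/e-\varepsilon/4$, and an integer $D\ge4q/\varepsilon$. Apply Lemma 5 with $\delta=\varepsilon/(4q^2D^2)$.

An element is a tuple $(v,e_1,\dots,e_q,z)$, where $e_i=(u_i,v)$ are edges at $v\in V$ and $z:\Sigma_V\to[q]$. For $u\in U$ and $a\in\Sigma_U$, the set $S_{u,a}$ contains this element if, for some $i$, we have $u_i=u$ and $z(\pi_{e_i}(a))=i$. Put $k=|U|$.

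Let $\nu$ be the following distribution on elements. Choose $v$ with probability proportional to its degree, and then choose the incident edges $e_i$ and the map $z$ uniformly and independently. Thus $\nu$ is proportional to $\deg(v)^{1-q}$. In the instance we take
$$\big\lceil D\,(|E|/\deg(v))^{q-1}\big\rceil$$
copies of each element. Rounding increases each number by a factor of at most $1+1/D$. So a set of $\nu$-probability $x$ accounts for at least an $x-1/D$ fraction of all copies. The construction has polynomial size. It uses only incidences, degrees and the maps $\pi_e$, so it is invariant.

*Completeness.* Given a satisfying labeling $\sigma$, choose the sets $S_{u,\sigma(u)}$. An element is covered by the set chosen for $u_i$, where $i=z(\sigma(v))$.

*Soundness.* Suppose that the label cover instance has value at most $\delta$, and choose any $k$ sets. Let $L_u$ be the set of labels $a$ for which $S_{u,a}$ is chosen. Under $\nu$ each $e_i$ is a uniform edge, so each $u_i$ is uniform in $U$. Hence $\mathbb E|L_{u_i}|\le1$. Put $B_i=\pi_{e_i}(L_{u_i})$.

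We first bound the probability that two of the sets $B_i$ meet. Let $\theta$ be the probability that $B_1\cap B_2\ne\emptyset$ and $|L_{u_1}|,|L_{u_2}|\le D$. Define a random labeling as follows, using an arbitrary label whenever a list is empty.

- Each $u$ takes a uniform label from $L_u$.
- Independently, each $v$ picks a uniform incident edge $e'=(u',v)$ and a uniform $a\in L_{u'}$, and takes the label $\pi_{e'}(a)$.

The expected fraction of satisfied edges is at least $\theta/D^2$, so $\theta\le D^2\delta$. By Markov's inequality and a union bound, the sets $B_i$ are pairwise disjoint except with probability at most
$$q/D+q^2D^2\delta\le\varepsilon/2 .$$

When they are pairwise disjoint, the probability over $z$ that the element is uncovered is
$$(1-1/q)^{\sum_i|B_i|}\ge(1-1/q)^{\sum_i|L_{u_i}|}.$$
The right-hand side is at most 1, and by convexity its expectation is at least $(1-1/q)^q$. So the uncovered elements have $\nu$-probability at least $1/e-3\varepsilon/4$. They make up at least a $1/e-\varepsilon$ fraction of the copies. ∎

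### 5.4 The Thresholds

**Theorem 3.** *Fix $\varepsilon>0$. Unless $\mathrm{GpI}\in\mathrm{BPP}$, no efficient algorithm with a prior, deterministic or randomized, achieves any of the following ratios:*

1. *$7/8+\varepsilon$ for Max-3SAT;*
2. *$1/2+\varepsilon$ for Max-3LIN;*
3. *$1-1/e+\varepsilon$ for Max-$k$-Coverage;*
4. *$\varepsilon$ for Clique;*
5. *$1+2/e-\varepsilon$ for $k$-Median.*

*In items 3–5, a deterministic algorithm would imply $\mathrm{GpI}\in\mathrm P$.*

*Proof.* Items 1–3 follow from Lemmas 1, 6 and 7, with sufficiently small parameters.

For item 4, apply Lemma 5 with $\delta<\varepsilon$, and form the consistency graph of [13]. Its vertices are the pairs $(e,a)\in E\times\Sigma_U$. For $e=(u,v)$, this pair assigns $a$ to $u$ and $\pi_e(a)$ to $v$. Two pairs are adjacent if their edges differ and their assignments agree on common endpoints. The clique number equals the largest number of simultaneously satisfiable edges. The construction is invariant, so Lemma 1 applies.

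For item 5, apply Lemma 7 with parameter $\varepsilon/4$ and use the reduction of [14,17]. Sets become facilities, and the $m$ elements become clients. A client is at distance 1 from the sets that contain it and at distance 3 from the others. Two distinct facilities, or two distinct clients, are at distance 2. This is a metric, and the construction is invariant.

The optimum is $m$ if $G\cong H$, and at least $(1+2/e-\varepsilon/2)m$ otherwise. In particular, the optimum of the prior is known. Proceed as in the case $c=1$ of Lemma 1, and accept when the output is a number below $(1+2/e-\varepsilon/2)m$. ∎

*Remark 2.* The ratios $7/8$, $1/2$ and $1-1/e$ are attainable without priors, by semidefinite programming [24], a random assignment, and the greedy algorithm [20], respectively. Under our assumption, Theorem 3 therefore determines the approximation thresholds of the first three problems.

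## 6 Local Reductions from Graph Isomorphism

In this section we show that the analogue of Theorem 1 for graphs cannot be proved by clause templates of bounded width.

**Local schemes.** Let $\mathsf C^d$ be first-order logic with counting quantifiers, restricted to the variables $x_1,\dots,x_d$. A *$d$-local scheme* $\mathcal S$ is a finite list of templates. A template consists of a guard $\psi(x_1,\dots,x_d)\in\mathsf C^d$ and three literals. Each literal has the form $Z(x_{j_1},\dots,x_{j_s})$ or its negation, where $Z$ is an auxiliary symbol.

For a graph $X$, the formula $\mathcal S(X)$ has one clause for every template and every tuple $\bar u\in V(X)^d$ that satisfies its guard. The clause is obtained by substituting $\bar u$ into the three literals. Isomorphic graphs give isomorphic formulas.

A reduction from GI may choose the scheme as an arbitrary function of the first graph and apply it to the second. For example, the usual encoding of isomorphism, in which $Z_i(x)$ means that $x$ is mapped to vertex $i$, is 2-local. Its long clauses can be split along the numbering of the first graph.

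**Theorem 4.** *For all $d\ge1$ and $r\ge d+2$ there are non-isomorphic graphs $X,Y$ on $r2^{r-2}$ vertices such that every $d$-local scheme $\mathcal S$ satisfies*
$$\mathrm{val}(\mathcal S(Y))\ge\mathrm{val}(\mathcal S(X))-2d/r .$$

*Proof.* *The graphs.* We use the construction of [8] over the complete graph $K_r$. The vertices are the pairs $(v,a)$, where $v\in[r]$ and $a\in\mathbb F_2^{[r]\setminus\{v\}}$ has even weight. The vertices with first component $v$ form the *fiber* of $v$. In $X$, two vertices $(v,a)$ and $(w,b)$ are adjacent if $v\ne w$ and $a_w=b_v$. For an edge $e$ of $K_r$, the graph $X_e$ is obtained by complementing the adjacency between the two fibers of $e$.

The zero vectors form an $r$-clique in $X$. An $r$-clique in $X_e$ would have one vertex in each fiber. Summing $a_w+b_v$ over all its pairs would give 1, although all vectors have even weight. So $X_e$ has no $r$-clique, and $X\not\cong X_e$.

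For distinct edges $wx$ and $wy$, flipping coordinates $x$ and $y$ in the fiber of $w$ is an isomorphism $X_{wx}\to X_{wy}$. By composing at most two such maps, we get an isomorphism $X_e\to X_{e'}$ for any two edges $e,e'$. It preserves fibers and is the identity outside the fibers of the endpoints of $e$ and $e'$. Let $Y$ be any one of the graphs $X_e$.

*Indistinguishable tuples.* We claim that a tuple $\bar u$ that avoids both fibers of $e$ satisfies the same $\mathsf C^d$ formulas in $X$ and in $X_e$. By Hella's theorem [16], it suffices to show that Duplicator wins the bijective $d$-pebble game from the position $(\bar u,\bar u)$. In each round, Spoiler lifts a pair of pebbles, Duplicator chooses a bijection between the vertex sets, and Spoiler places the pair on a vertex and its image. The pebbles must always define a partial isomorphism.

Duplicator maintains an edge $e'$ whose fibers carry no pebble, and a fiber-preserving isomorphism $g:X_{e'}\to X_e$ that maps each pebbled vertex of $X$ to its partner. Initially $e'=e$ and $g$ is the identity. The graphs $X$ and $X_{e'}$ agree on the pebbled vertices, so this invariant gives a partial isomorphism.

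After a pair is lifted, at most $d-1$ fibers carry pebbles. For each $v\in[r]$, choose an edge $e_v$ that avoids $v$ and these fibers. Choose an isomorphism $h_v:X_{e_v}\to X_{e'}$ as above; it is the identity on the pebbled fibers. Duplicator plays the bijection that equals $g\circ h_v$ on the fiber of $v$. If Spoiler plays in that fiber, the invariant holds again with $e_v$ and $g\circ h_v$. This proves the claim.

The same strategy wins from the empty position. Placing the $d$ pairs one after another then gives a bijection between $d$-tuples that preserves all guards. Hence $\mathcal S(X)$ and $\mathcal S(X_e)$ have equally many clauses.

*The values.* A fixed $d$-tuple meets the fibers of a uniformly random edge $e$ with probability at most $2d/r$. By the claim, there is an edge $e$ such that all but at most a $2d/r$ fraction of the clauses of $\mathcal S(X)$ also occur in $\mathcal S(X_e)$. An optimal assignment for $\mathcal S(X)$, extended arbitrarily, therefore has value at least $\mathrm{val}(\mathcal S(X))-2d/r$ on $\mathcal S(X_e)\cong\mathcal S(Y)$. ∎

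**Concluding remarks.** We gave an isomorphism-preserving PCP for group isomorphism and used it to determine, conditionally, the approximation thresholds with priors of Max-3SAT, Max-3LIN and Max-$k$-Coverage. It remains open whether the hardness of graph isomorphism alone implies these thresholds. Theorem 4 excludes local schemes, but it does not exclude general polynomial-time reductions.

## References

1. S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM* 45(3), 1998.
2. S. Arora, S. Safra. Probabilistic checking of proofs: a new characterization of NP. *J. ACM* 45(1), 1998.
3. A. Atserias, A. Dawar. Definable inapproximability: new challenges for duplicator. *J. Log. Comput.* 29(8), 2019.
4. L. Babai. Graph isomorphism in quasipolynomial time. *STOC*, 2016. Full version arXiv:1512.03547.
5. M. Ben-Or, D. Coppersmith, M. Luby, R. Rubinfeld. Non-abelian homomorphism testing, and distributions close to their self-convolutions. *Random Struct. Algorithms* 32(1), 2008.
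6. E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, S. Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. *SIAM J. Comput.* 36(4), 2006.
7. M. Blum, M. Luby, R. Rubinfeld. Self-testing/correcting with applications to numerical problems. *J. Comput. Syst. Sci.* 47(3), 1993.
8. J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12(4), 1992.
9. I. Dinur. The PCP theorem by gap amplification. *J. ACM* 54(3), 2007.
10. I. Dinur, O. Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. *SIAM J. Comput.* 36(4), 2006.
11. D. Dorfman, S. Döring, M. G. Herold, D. Nanongkai, D. Neuen, J. Spoerhase, Z. Wu. Can we break fine-grained and NP-hardness barriers if we've seen the graph before? The isomorphic-priors model. arXiv:2609.37979, 2026.
12. U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45(4), 1998.
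13. U. Feige, S. Goldwasser, L. Lovász, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM* 43(2), 1996.
14. S. Guha, S. Khuller. Greedy strikes back: improved facility location algorithms. *J. Algorithms* 31(1), 1999.
15. J. Håstad. Some optimal inapproximability results. *J. ACM* 48(4), 2001.
16. L. Hella. Logical hierarchies in PTIME. *Inf. Comput.* 129(1), 1996.
17. K. Jain, M. Mahdian, A. Saberi. A new greedy approach for facility location problems. *STOC*, 2002.
18. G. L. Miller. On the $n^{\log n}$ isomorphism technique. *STOC*, 1978.
19. G. L. Miller. Graph isomorphism, general remarks. *J. Comput. Syst. Sci.* 18(2), 1979.
20. G. L. Nemhauser, L. A. Wolsey, M. L. Fisher. An analysis of approximations for maximizing submodular set functions I. *Math. Program.* 14, 1978.
21. R. O'Donnell, J. Wright, C. Wu, Y. Zhou. Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs. *SODA*, 2014.
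22. R. Raz. A parallel repetition theorem. *SIAM J. Comput.* 27(3), 1998.
23. X. Sun. Faster isomorphism for $p$-groups of class 2 and exponent $p$. *STOC*, 2023.
24. H. Karloff, U. Zwick. A 7/8-approximation algorithm for MAX 3SAT? *FOCS*, 1997. Analysis completed in U. Zwick, Computer assisted proof of optimal approximability results, *SODA*, 2002.
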